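# A short proof of the Axler–Zheng theorem for one-sided doubling weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that, for a radial weight $\omega\in\widehat{\mathcal D}$, a Toeplitz operator with bounded symbol is compact on $A^2_\omega$ if and only if its Berezin transform vanishes at the boundary. We give a short proof that starts from the definition of $\widehat{\mathcal D}$. Its tools are Montel's theorem, Parseval's identity and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $\omega\ge0$ be integrable on $[0,1)$, with $\widehat\omega(r)=\int_r^1\omega(s)\,ds>0$ for all $r<1$. We write $\omega\in\widehat{\mathcal D}$ if there is a constant $K\ge1$ such that
$$\widehat\omega(r)\le K\,\widehat\omega\Big(\frac{1+r}{2}\Big),\qquad 0\le r<1 .$$
Put $d\mu(z)=\omega(|z|)\,dA(z)$, where $dA$ is normalized area measure on the unit disk $\mathbb D$. The Bergman space $A^2_\omega$ consists of the holomorphic functions in $L^2(\mu)$. Let $P$ be the orthogonal projection onto $A^2_\omega$, and let $B_a$ be the reproducing kernel at $a$. For $u\in L^\infty(\mathbb D)$, the Toeplitz operator and its Berezin transform are
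$$T_uf=P(uf),\qquad \widetilde u(a)=\frac{\langle T_uB_a,B_a\rangle}{\|B_a\|^2}.$$

**Theorem** (Li–Wang [6, Theorem 1.1]). *Let $\omega\in\widehat{\mathcal D}$ and $u\in L^\infty(\mathbb D)$. Then $T_u$ is compact on $A^2_\omega$ if and only if $\widetilde u(a)\to0$ as $|a|\to1$.*

### Previous results

For $\omega=1$ the theorem is due to Axler and Zheng [1], who also treated finite sums of products of Toeplitz operators. Suárez [10] extended it to the Toeplitz algebra, and Mitkovski, Suárez and Wick [7] did the same for the standard weights. Isralowitz, Mitkovski and Wick [4] gave an approach through weakly localized operators.

Duan, Hong, Wang and Wang [3] recently carried that approach over to the smaller class $\mathcal D$ of two-sided doubling weights. They observe that it can fail in $\widehat{\mathcal D}$, where even the identity need not lie in the closure of their class of operators. Moreover, Li and Wang showed that the theorem can fail in $\widehat{\mathcal D}$ for a product of two Toeplitz operators [6, Proposition 1.2].

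To our knowledge, the only previous proof for the whole class $\widehat{\mathcal D}$ is the one in [6]. It constructs a polynomial frame, proves localization and almost-orthogonality estimates for it, and splits the matrix of $T_u$ into four regions. These are handled with Schur tests, a weighted maximal theorem, a dyadic Carleson embedding theorem and a stopping-time argument.

### What is new

The new contribution is the proof. It uses no frame, matrix decomposition, Schur test, maximal function, Carleson embedding or off-diagonal decay of the Bergman kernel, and it quotes no result about doubling weights. It rests on one explicit decreasing sequence of radial cutoffs $\Phi_N$, defined in (5), with two properties.

* Each $\Phi_N$ is a multiple of the rotational average of $|h|^2$, where $h$ is a rational function concentrated near one boundary point. So, for a polynomial $g$ of degree $O(N)$, the integral $\int u\,\Phi_N|g|^2d\mu$ is an average of local terms, which the Berezin transform controls.
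* Differences of the $\Phi_N$ form a nonnegative radial partition of unity. On each piece a function can be replaced by a Taylor polynomial, and Parseval's identity gives the total error.

Consequently, no cross terms between different boundary points or different scales have to be estimated.

Several ideas come from earlier work. Lemma 1 is a version of the rescaling and polarization argument in [6, Lemma 4.1]. Inserting a factor $|z|^{2N}$, at scales along which the moments decay geometrically, appears in [6, §§5.3–5.4]. Cutting Taylor series at degrees adapted to the weight is familiar from decomposition norm theorems [8]. Averaging a quadratic form over translates of a window is in the spirit of the IMS localization formula [2, Chapter 3]. Everything needed for the theorem is proved below.

## 2. Moments and necessity

After multiplying $\omega$ and $u$ by positive constants, we may assume that $\mu(\mathbb D)=1$ and $|u|\le1$. Write $T=T_u$, so that
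$$\langle Tf,g\rangle=\int u f\bar g\,d\mu,\qquad \|T\|\le1 .$$
Let $\sigma$ be normalized arc length on the unit circle $\mathbb T$, and put $\|g\|_{\mathbb T}^2=\int_{\mathbb T}|g|^2d\sigma$. Constants $C$ depend only on $K$ and on their subscripts. The letter $N$ denotes an integer.

The moment function
$$m(x)=\int|z|^{2x}\,d\mu(z),\qquad x\ge0,$$
is continuous and decreases strictly from $m(0)=1$ to $0$. The monomials form an orthogonal basis of $A^2_\omega$, with $\|z^n\|^2=m(n)$. Hence $B_a(z)=\sum_{n\ge0}(\bar az)^n/m(n)$.

Since $\sqrt r\le(1+r)/2$, we have $\widehat\omega(r)\le K\widehat\omega(\sqrt r)$. By Fubini's theorem, for $s>0$,
$$\omega_s:=\int_0^1r^s\omega(r)\,dr=\int_0^1\widehat\omega(t^{1/s})\,dt\le K\omega_{2s}.$$
As $m(x)=2\omega_{2x+1}$ and $\omega_{4x+2}\le\omega_{4x+1}$, it follows that
$$m(x)\le K\,m(2x),\qquad x\ge0. \tag{1}$$
Put $\beta=\log_2K$. Applying (1) $\lceil\log_2(1+x/N)\rceil$ times gives
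$$m(N)\le K(1+x/N)^\beta\, m(x),\qquad N\ge1,\ x\ge0. \tag{2}$$
Therefore, for $c>0$ and $|a|\le1-c/N$,
$$\|B_a\|^2=\sum_{n\ge0}\frac{|a|^{2n}}{m(n)}\le\frac{K}{m(N)}\sum_{n\ge0}\Big(1+\frac nN\Big)^{\beta}e^{-2cn/N}\le C_c\,\frac{N}{m(N)}. \tag{3}$$

**Proof of necessity.** Since $m\le1$, we have $\|B_a\|^2\ge(1-|a|^2)^{-1}$. So $g(a)/\|B_a\|\to0$ as $|a|\to1$ for every polynomial $g$. Polynomials are dense, hence $B_a/\|B_a\|\to0$ weakly. If $T$ is compact, this gives $\widetilde u(a)\to0$. ∎

In Sections 3 and 4 we assume that $\widetilde u(a)\to0$ as $|a|\to1$.

## 3. One scale

**Lemma 1.** *There is a nonincreasing sequence $\eta_N\to0$ such that*
$$|\langle TB_{\zeta a},B_{\zeta b}\rangle|\le\eta_N\,\frac{N^2}{m(N)}\,|1-a|^{1/2}\,|1-b|^{1/2} \tag{4}$$
*whenever $N\ge1$, $\zeta\in\mathbb T$ and $|a|,|b|\le1-\frac1{8N}$.*

*Proof.* The best constants in (4) are bounded, by (3). It suffices to show that they tend to $0$, since we can then replace them by their tail suprema. Suppose they do not. Then there is $\delta>0$ such that, along a sequence $N\to\infty$, inequality (4) with $\delta$ in place of $\eta_N$ fails at some $\zeta_N,a_N,b_N$. Define
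$$F_N(\lambda,\xi)=\frac{m(N)}{N}\big\langle TB_{\zeta_N(1-\bar\lambda/N)},\,B_{\zeta_N(1-\xi/N)}\big\rangle ,$$
which is holomorphic in $(\lambda,\xi)$ wherever it is defined.

Let $\Pi=\{\operatorname{Re}\xi>0\}$. For each compact subset of $\Pi$ there is $c>0$ such that $|1-\xi/N|\le1-c/N$ on that set for all large $N$. So, by (3), the $F_N$ are eventually defined and uniformly bounded on each compact subset of $\Pi^2$. By (3) and the hypothesis on $\widetilde u$, we also have $F_N(\bar\xi,\xi)\to0$ for every $\xi\in\Pi$.

By Montel's theorem we may assume that $F_N\to F$ locally uniformly on $\Pi^2$. Then $F(\bar\xi,\xi)=0$ on $\Pi$. Applying $\partial_{\bar\xi}^{\,j}\partial_\xi^{\,k}$ at $\xi=1$ shows that all Taylor coefficients of $F$ at $(1,1)$ vanish. Thus $F=0$.

The points $\lambda_N=N(1-\bar a_N)$ and $\xi_N=N(1-b_N)$ have real parts at least $1/8$. By their choice and by (3),
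$$\frac\delta8\le\delta\,|\lambda_N\xi_N|^{1/2}\le|F_N(\lambda_N,\xi_N)|\le C .$$
Hence $(\lambda_N,\xi_N)$ stays in a compact subset of $\Pi^2$, while $|F_N(\lambda_N,\xi_N)|\ge\delta/8$. This contradicts $F=0$. ∎

We now define the cutoffs. For $N\ge0$ and $z\in\mathbb D$, put
$$\Phi_N(z)=(1-t)^N\Big(1-\frac{Nt}{2N+1}\Big)\Big(\frac1{1+Nt}\Big)^{3},\qquad t=1-|z|^2 . \tag{5}$$
Count the cube as three factors. Each of the five factors lies in $[0,1]$, is nonincreasing in $N$, and is at least $1-Nt$. Therefore
$$1=\Phi_0\ge\Phi_1\ge\Phi_2\ge\cdots\to0\ \text{ pointwise},\qquad \Phi_N(z)\ge1-5N(1-|z|^2). \tag{6}$$

**Lemma 2.** *If $N\ge1$, $L>0$ and $g$ is a polynomial of degree at most $LN$, then*
$$\Big|\int u\,\Phi_N|g|^2\,d\mu\Big|\le C_L\,\eta_N\,m(N)\,\|g\|_{\mathbb T}^2 .$$

*Proof.* Let $\rho=\big(\frac N{N+1}\big)^{1/4}$. Then $1-\rho\ge\frac{1-\rho^4}4\ge\frac1{8N}$ and $\rho^{-4N}\le e$. Put
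$$h(z)=\frac{z^N}{(1-\rho^2z)^2},\qquad g_\zeta(z)=h(\bar\zeta z)\,g(z)\quad(\zeta\in\mathbb T).$$
By Parseval's identity and the formula $\sum_{n\ge0}(n+1)^2s^n=(1+s)/(1-s)^3$,
$$\int_{\mathbb T}|h(\bar\zeta z)|^2d\sigma(\zeta)=|z|^{2N}\frac{1+\rho^4|z|^2}{(1-\rho^4|z|^2)^3}=(N+1)^2(2N+1)\,\Phi_N(z).$$
Multiplying by $u|g|^2$ and integrating, we get
$$\Big|\int u\,\Phi_N|g|^2d\mu\Big|\le\frac1{N^3}\int_{\mathbb T}|\langle Tg_\zeta,g_\zeta\rangle|\,d\sigma(\zeta). \tag{7}$$

Next we write $g_\zeta$ as an integral of kernels. The function $w\mapsto g_\zeta(w/\rho)$ is bounded and holomorphic on $\mathbb D$. Apply the reproducing formula to it at the point $\rho z$, use $\overline{B_{\rho z}(w)}=B_{\rho w}(z)$, and substitute $\zeta w$ for $w$. The result is
$$g_\zeta=\int h(w/\rho)\,g(\zeta w/\rho)\,B_{\zeta\rho w}\,d\mu(w),$$
where the integrand is a bounded continuous $A^2_\omega$-valued function. Set
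$$W(w)=|h(w/\rho)|\,|1-\rho w|^{1/2}=\frac{\rho^{-N}|w|^N}{|1-\rho w|^{3/2}},\qquad I=\int W\,d\mu .$$
Insert the formula for $g_\zeta$ in both entries of $\langle Tg_\zeta,g_\zeta\rangle$. Lemma 1 and the Cauchy–Schwarz inequality give
$$|\langle Tg_\zeta,g_\zeta\rangle|\le\frac{\eta_NN^2}{m(N)}\Big(\int W(w)\,|g(\zeta w/\rho)|\,d\mu(w)\Big)^2\le\frac{\eta_NN^2}{m(N)}\,I\int W(w)\,|g(\zeta w/\rho)|^2d\mu(w).$$
Since $\deg g\le LN$, Parseval's identity gives, for every $w\in\mathbb D$,
$$\int_{\mathbb T}|g(\zeta w/\rho)|^2d\sigma(\zeta)\le\rho^{-2LN}\|g\|_{\mathbb T}^2\le e^{L/2}\|g\|_{\mathbb T}^2 .$$
So (7) yields
$$\Big|\int u\,\Phi_N|g|^2d\mu\Big|\le e^{L/2}\,\eta_N\,\frac{I^2}{N\,m(N)}\,\|g\|_{\mathbb T}^2 . \tag{8}$$

It remains to bound $I$. We have $1-r+|\theta|\le C|1-re^{i\theta}|$ for $0\le r<1$ and $|\theta|\le\pi$. Polar coordinates and (1) therefore give
$$I\le C\,m(N/2)\int_{-\pi}^{\pi}\Big(\frac1{8N}+|\theta|\Big)^{-3/2}d\theta\le C\,m(N)\,N^{1/2}.$$
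Substituting this in (8) proves the lemma. ∎

## 4. Proof of sufficiency

Fix $0<\varepsilon<1$. For $k\ge0$ define $x_k$, $N_k$ and $\varphi_k$ by
$$m(x_k)=(1-\varepsilon)^k,\qquad N_k=\lfloor\varepsilon x_k\rfloor,\qquad \varphi_k=\Phi_{N_k}-\Phi_{N_{k+1}} .$$
Then $0=x_0<x_1<\cdots\to\infty$. By (6), the $\varphi_k$ are nonnegative radial functions with $\sum_k\varphi_k=1$. For $f=\sum_n c_nz^n\in A^2_\omega$, let
$$f_k=\sum_{n\le x_k}c_nz^n .$$
For each integer $n\ge0$, let $j(n)$ be the least $j$ with $x_j\ge n$. The term $c_nz^n$ occurs in $f_k$ exactly when $k\ge j(n)$, and
$$(1-\varepsilon)\,m(n)\le m(x_{j(n)})\le m(n). \tag{9}$$

**Step 1: replace $f$ by $f_k$ on the $k$-th piece.** Fix $n$ and write $j=j(n)$. For $x\ge0$ and $t=1-|z|^2$ we have $xt|z|^x\le xte^{-xt/2}\le1$. Combining this with (6), (1) and (9), we get
$$\begin{aligned}
\int\Phi_{N_j}|z|^{2n}d\mu\ \ge\ \int\Phi_{N_j}|z|^{2x_j}d\mu\ &\ge\ m(x_j)-5\varepsilon\int x_j(1-|z|^2)\,|z|^{2x_j}d\mu\\
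&\ge\ m(x_j)-5\varepsilon\, m(x_j/2)\ \ge\ (1-6K\varepsilon)\,m(n).
\end{aligned}$$
The monomials are orthogonal for each measure $\varphi_k\,d\mu$, and $\sum_{k<j}\varphi_k=1-\Phi_{N_j}$. Hence
$$\sum_k\int\varphi_k|f-f_k|^2d\mu=\sum_n|c_n|^2\int\big(1-\Phi_{N_{j(n)}}\big)|z|^{2n}d\mu\le6K\varepsilon\,\|f\|^2 .$$
The same orthogonality gives
$$\sum_k\int\varphi_k|f_k|^2d\mu\le\sum_k\int\varphi_k|f|^2d\mu=\|f\|^2 .$$
Now $\langle Tf,f\rangle=\sum_k\int u\,\varphi_k|f|^2d\mu$, and $\big||f|^2-|f_k|^2\big|\le|f-f_k|\,(|f|+|f_k|)$. Since $|u|\le1$, the Cauchy–Schwarz inequality gives
$$\Big|\langle Tf,f\rangle-\sum_k\int u\,\varphi_k|f_k|^2d\mu\Big|\le2\sqrt{6K\varepsilon}\,\|f\|^2 . \tag{10}$$

**Step 2: sum the pieces.** Let $M\ge1/\varepsilon$ be an integer, and suppose that $c_n=0$ for $n<M$. If $f_k\ne0$, then $x_k\ge M$, so $N_k\ge\lfloor\varepsilon M\rfloor\ge1$. For such $k$,
$$\deg f_k\le x_k\le\frac2\varepsilon N_k\le\frac2\varepsilon N_{k+1},$$
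and (2) gives $m(N_{k+1})\le m(N_k)\le C_\varepsilon\, m(x_k)$. Apply Lemma 2 to $g=f_k$ with $L=2/\varepsilon$, once with $N=N_k$ and once with $N=N_{k+1}$. This gives
$$\Big|\int u\,\varphi_k|f_k|^2d\mu\Big|\le C_\varepsilon\,\eta_{\lfloor\varepsilon M\rfloor}\,m(x_k)\,\|f_k\|_{\mathbb T}^2 .$$
The numbers $m(x_k)$ form a geometric sequence, so by (9),
$$\sum_km(x_k)\|f_k\|_{\mathbb T}^2=\sum_n|c_n|^2\sum_{k\ge j(n)}m(x_k)=\frac1\varepsilon\sum_n|c_n|^2\,m(x_{j(n)})\le\frac{\|f\|^2}{\varepsilon}.$$
Together with (10), these estimates show that
$$|\langle Tf,f\rangle|\le\Big(2\sqrt{6K\varepsilon}+C_\varepsilon\,\eta_{\lfloor\varepsilon M\rfloor}\Big)\|f\|^2 . \tag{11}$$

**Step 3: conclude.** Let $Q_M$ be the orthogonal projection of $A^2_\omega$ onto the closed span of $\{z^n:n\ge M\}$. Every bounded operator $S$ on a complex Hilbert space satisfies $\|S\|\le2\sup_{\|f\|=1}|\langle Sf,f\rangle|$. So (11) gives
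$$\limsup_{M\to\infty}\|Q_MTQ_M\|\le4\sqrt{6K\varepsilon}.$$
As $\varepsilon$ is arbitrary, $\|Q_MTQ_M\|\to0$. Each operator $T-Q_MTQ_M$ has finite rank, so $T$ is compact. This completes the proof of the theorem. ∎

## 5. A consequence for $A^p_\omega$

Let $A^p_\omega$ be the space of holomorphic functions in $L^p(\mu)$. The following extension is stated as expected in [6, §1.3], and is proved for $\omega\in\mathcal D$ in [3]. It follows from the theorem by interpolation.

**Corollary.** *Let $\omega\in\widehat{\mathcal D}$, $u\in L^\infty(\mathbb D)$ and $1<p<\infty$. Then $T_u$ is compact on $A^p_\omega$ if and only if $\widetilde u(a)\to0$ as $|a|\to1$.*

*Proof.* We quote two results, neither of which was used above.

1. For $\omega\in\widehat{\mathcal D}$ and $1<p<\infty$, the operator $P$ is a bounded projection of $L^p(\mu)$ onto $A^p_\omega$ (Peláez and Rättyä [9]).
2. If a linear operator is compact on $L^{p_0}(\mu)$ and bounded on $L^{p_1}(\mu)$, where $1<p_0,p_1<\infty$, then it is compact on $L^p(\mu)$ for every $p$ strictly between $p_0$ and $p_1$ (Krasnosel'skii [5]).

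By the first result, $Sf=P(uPf)$ is bounded on $L^p(\mu)$ for every $1<p<\infty$, and it is compact there exactly when $T_u$ is compact on $A^p_\omega$. By the second, $S$ is compact for one such $p$ if and only if it is compact for all of them. The case $p=2$ is the theorem. ∎
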